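# The scaling law of the early kinetic decoupling in a fermionic dark matter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermionic dark matter (DM) that annihilates through the Higgs resonance, using the nonlinear phase-space Boltzmann equation. We assume neither a Maxwellian distribution nor the Fokker–Planck approximation. For a narrow resonance and late freeze-out, we prove that the relic abundance is a power of the annihilation rate, up to logarithms, and we determine the exponent as a function of the elastic scattering rate. The standard exponent is recovered only if this rate exceeds the expansion rate by the factor $\exp[(m_h-2m_\chi)/2T]$. Below this threshold the standard calculation fails, even when the DM and bath temperatures agree. We obtain the exponent of the resulting coupling enhancement in closed form. Without elastic scattering we also obtain the relic spectrum of slow particles, including its normalization. For the CP-violating coupling, we find that the exact energy exchange rate is about 1.7 times the Fokker–Planck rate.

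## 1 Introduction

The freeze-out mechanism [1] relates the abundance of dark matter (DM) to its couplings to the standard model (SM). If the DM mass is slightly below half of the Higgs mass, annihilation is resonant and the required couplings are small. Elastic scattering is then slow, and the kinetic equilibrium assumed in the standard calculation [2] can fail [3, 4].

Abe [5] showed that this effect is large for a singlet fermion with a CP-violating Higgs coupling. Assuming a Maxwellian distribution with its own temperature, he found that the coupling is enhanced by a factor of up to 4.5. The Higgs invisible decay is enhanced accordingly.

The phase-space equation has also been solved numerically. The code DRAKE [6] uses a Fokker–Planck operator by default, and full collision terms have been used in other models [7, 8]. Recently, Arcadi et al. [9] applied DRAKE to a Dirac version of the model of Ref. [5] and found an enhancement of up to an order of magnitude.

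These results are obtained point by point in parameter space. They do not give the dependence of the enhancement on the mass and the scattering rate as a formula. Comparing averaged rates is known to be an insufficient test of kinetic equilibrium [10], and the asymptotic solution of Ref. [11] assumes that equilibrium.

In this paper, we derive the asymptotic relic abundance from the phase-space equation itself. This gives a formula for the enhancement and a threshold for the validity of the standard calculation. To our knowledge, both are new. They fix the exponential dependence on the parameters and do not replace a numerical calculation of the prefactor.

The underlying physical ideas have precedents. The depletion of the high-momentum tail is described in Refs. [3, 9], and goes back to work on chemical reactions [12, 13]. Momentum modes that freeze out at different times appear in coscattering [14].

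Section 2 sets up the Boltzmann equation. Section 3 describes the model and its elastic rate. In Sec. 4, we prove the results and apply them to the couplings. We conclude in Sec. 5.

## 2 The early kinetic decoupling

We consider a Majorana fermion of mass $m\equiv m_\chi<m_h/2$. We keep the number of relativistic degrees of freedom constant, so the Hubble rate is $H=H_m/x^2$ with $x=m/T$. The comoving momentum $q$, the energy $\epsilon$, and the rapidity $\eta$ are defined by

$$
q=|\vec p\,|/T=x\sinh\eta,\qquad \epsilon=E/T=x\cosh\eta .
$$

Two DM particles form an on-shell Higgs boson if their relative rapidity is $\theta$, where

$$
\cosh\frac\theta2=\frac{m_h}{2m},\qquad \beta=\tanh\frac\theta2,\qquad C=\cosh\theta,\qquad S=\sinh\theta .
$$

This is possible in the region

$$
\mathcal R:\quad |\eta-\eta'|\le\theta\le\eta+\eta',\qquad\text{that is,}\qquad C\epsilon-Sq\le\epsilon'\le C\epsilon+Sq .\tag{2.1}
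$$

A slow particle therefore needs a fast partner.

We use the narrow-width approximation and keep the Higgs boson in equilibrium. A Higgs boson with momentum $P_h$ decays into DM at the rate $\Gamma_{\rm inv}m_h/E_h$. The energy of each daughter is uniform in an interval of length $\beta P_h$. DM is thus produced on $\mathcal R$ at the rate

$$
\frac{dn}{dt\,dE\,dE'}=\frac{\Gamma_{\rm inv}m_h}{\pi^2\beta}e^{-(E+E')/T}.
$$

We divide by the density of states $|\vec p\,|E/\pi^2$ and add the inverse process and elastic scattering. With $f=e^{-\epsilon}\phi$, the result is

$$
\partial_xf=\frac{\Lambda x^2}{\epsilon q}\int_{\mathcal R}d\epsilon'\,e^{-\epsilon-\epsilon'}(1-\phi\phi')+\frac1{q^2}\int dq'\,J(q,q')(\phi'-\phi),
\qquad
\Lambda=\frac{\Gamma_{\rm inv}m_h}{\beta mH_m}.\tag{2.2}
$$

Here $\phi'=\phi(x,q')$ and $J=q^2e^{-\epsilon}w(q\to q')$, where $w$ is the elastic transition rate per unit $x$ and $q'$. Detailed balance makes $J$ symmetric. The initial condition is $\phi=1$ at $x=x_{\rm ini}$.

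We use the notation

$$
u=\ln\phi,\qquad d\mu=q^2e^{-\epsilon}dq,\qquad N=\int\phi\,d\mu,\qquad N_{eq}=\int d\mu=x^2K_2(x).
$$

The yield is $Y=45N/(2\pi^4g_s)$. The final value of $N$ is denoted by $N_\infty$.

Our large parameter is $L=\ln\Lambda$, which is about 25 in the model. We describe the strength of elastic scattering by a number $G$ such that, for some fixed $b$,

* **(E1)** $\int dq'\,w(q\to q')\le GL^{b}$ for all $q$ and all $x\ge1$;
* **(E2)** $w(q\to q')\ge GL^{-b}$ for $1\le x\le L$, $q\le2L^3$, and $1\le q'-q\le4$.

No other property of the elastic kernel is needed.

## 3 Model

The model is that of Ref. [5]. With $\mathcal H$ the Higgs doublet,

$$
\mathcal L=\mathcal L_{\rm SM}+\frac12\bar\chi(i\gamma^\mu\partial_\mu-m)\chi+\frac12\bar\chi(c_s+ic_p\gamma_5)\chi\Bigl(\mathcal H^\dagger\mathcal H-\frac{v^2}2\Bigr).
$$

Including the factor for identical particles, the invisible width is

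$$
\Gamma_{\rm inv}=\frac{m_hv^2\beta}{16\pi}\,(c_s^2\beta^2+c_p^2).\tag{3.1}
$$

We keep the mass of a bath fermion only in its Yukawa coupling. Then

$$
\sum|\mathcal M|^2=4N_c^fm_f^2\,\frac{(-t)\,[c_s^2(4m^2-t)-c_p^2t]}{(t-m_h^2)^2}.
$$

Integrating over the bath momenta at fixed $\vec\Delta=\vec p\,'-\vec p$ gives, with $g_\chi=2$,

$$
\frac{d\Gamma_{el}}{d^3p'}=\sum_{f,\bar f}\frac{\sum|\mathcal M|^2}{256\pi^4g_\chi EE'|\vec\Delta|}\int_{(|\vec\Delta|+E'-E)/2}^\infty d\omega\;n_F(\omega)\,[1-n_F(\omega+E-E')].\tag{3.2}
$$

This kernel satisfies both conditions. The amplitude is bounded and $|t|\le(s-m^2)^2/s$, so the cross section is bounded. The total rate per unit $x$ is then at most a constant times $(c_s^2+c_p^2)m_f^2m/(H_mx^2)$, which gives (E1).

For (E2), keep only the directions with $|\vec\Delta|\le5T$. They cover a solid angle of at least $4\pi/q'^2$. There, the $\omega$ integral is at least a constant times $T$, and $-t\ge T^2m^2/E'^2$. The resulting lower bound differs from the upper bound only by powers of $L$.

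We may therefore take $G=\gamma/(xH)$ at freeze-out. Here $3\gamma T^2$ is the mean squared energy change of a thermal DM particle per unit time. For the Fokker–Planck operator of Ref. [6], this definition returns its coefficient $\gamma_{\rm FP}$.

We now calculate $\gamma$ without expanding in the momentum transfer, using Boltzmann statistics for the bath. Let $k=(s-m^2)/(2\sqrt s)$, and let $y$ be the rapidity of the center-of-mass frame. The collision rate per unit volume is

$$
\frac{s^{3/2}\,d\sqrt s\,\sinh^2y\,dy}{4\pi^3}\;e^{-\sqrt s\cosh y/T}\Bigl(\frac{k}{4\pi\sqrt s}\Bigr)^2\frac{dt}{4k^2}\sum|\mathcal M|^2 .
$$

The average of $(E'-E)^2$ over orientations is $(-t)\sinh^2y/3$. Using $\int_0^\infty dy\,\sinh^4y\,e^{-a\cosh y}=3K_2(a)/a^2$ and dividing by $3T^2n_{eq}$, we find

$$
\gamma=\frac1{384\pi^3g_\chi m^3T}\sum_{f,\bar f}\int_m^\infty d\sqrt s\;\frac{m}{\sqrt s}\frac{K_2(\sqrt s/T)}{K_2(x)}\int_{-4k^2}^0dt\,(-t)\sum|\mathcal M|^2 .\tag{3.3}
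$$

The rate $\gamma_{\rm FP}$ of Refs. [5, 6] has the weight $(\sqrt s/m)\,e^{-(s-m^2)/(2mT)}$ in place of $(m/\sqrt s)K_2(\sqrt s/T)/K_2(x)$. That weight treats the DM as being at rest.

For $|t|\ll m_h^2$, the $t$ integral is

$$
\frac{256N_c^fm_f^2}{m_h^4}\Bigl[\tfrac43c_s^2m^2k^6+(c_s^2+c_p^2)k^8\Bigr].
$$

For $c_s=0$ we therefore have

$$
\gamma=\xi(x)\,\frac{26880}{\pi^3}\,\frac{c_p^2T^8}{m^3m_h^4}\sum_fN_c^fm_f^2,\qquad \xi(\infty)=1 .\tag{3.4}
$$

Evaluating the remaining integral by hand at $x=23$ gives $\xi\simeq0.20$, whereas the Fokker–Planck weight gives $0.12$. Hence $\gamma/\gamma_{\rm FP}\simeq1.7$.

The difference arises because the typical momentum transfer, about $12T$, exceeds the thermal DM momentum, about $8T$. Failures of the Fokker–Planck approximation were studied in other models in Refs. [8, 15]. Here it occurs even for massless scattering partners.

## 4 Result

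We first determine the abundance for a given elastic rate, and then treat the case without elastic scattering. After that, we convert the results into the couplings.

We take $L\to\infty$ at fixed $m_h/m$. In the proofs, $X\lesssim X'$ means that $X/X'$ is at most a fixed power of $L$.

### 4.1 With elastic scattering

For $0\le\eta\le\theta/2$, define

$$
A(\eta)=\cosh\eta+\cosh(\theta-\eta)-1,\qquad B(\eta)=\cosh\eta-1 .
$$

A thermal particle is scattered up to rapidity $\eta$ at a rate of order $Ge^{-xB}$. Annihilation at that rapidity removes particles at a rate of order $\Lambda e^{-xA}$ per DM particle. The first rate falls with $\eta$ and the second rises, so the fastest route should be the one on which they are equal. The following theorem confirms this.

**Theorem 1.** *Let $G=\Lambda^\kappa$ with fixed $\kappa>0$, and assume (E1) and (E2). Set*

$$
\kappa_c=\frac{m_h-2m}{2(m_h-m)} .
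$$

*For $\kappa<\kappa_c$, let $\eta_*$ be the unique solution of $B(\eta_*)=\kappa A(\eta_*)$ in $(0,\theta/2)$. For $\kappa\ge\kappa_c$, let $\eta_*=\theta/2$. Put $x_*=L/A(\eta_*)$. Then, for $1\le x_{\rm ini}\le x_*/2$,*

$$
N_\infty=\Lambda^{-1/A(\eta_*)}\,(\ln\Lambda)^{O(1)} .\tag{4.1}
$$

In the standard calculation, $n_{eq}\langle\sigma v\rangle\propto\Lambda e^{-(m_h-m)/T}$, and the exponent is $m/(m_h-m)=1/A(\theta/2)$. This is correct if and only if $\kappa\ge\kappa_c$. Up to powers of $x$, the condition is

$$
\frac{\gamma}{H}\ \ge\ \exp\Bigl(\frac{m_h-2m}{2T}\Bigr)\quad\text{at freeze-out}.\tag{4.2}
$$

For the proof we need two lemmas, both based on the path method [16]. The first shows that equilibrium of pairs, $\phi\phi'=1$, forces $\phi=1$. Define

$$
P=\iint_{\mathcal R}d\epsilon\,d\epsilon'\,e^{-\epsilon-\epsilon'}\min(1,|u+u'|)^2,\qquad
I_j=\Bigl[\frac\theta2+\frac jL,\ \frac\theta2+\frac{j+1}L\Bigr].
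$$

**Lemma 1.** *Let $1\le x\le L$, $1/L\le\eta_0\le\theta/2$, and $n=\lfloor L(\theta/2-\eta_0)\rfloor$. If $P\le L^{-9}e^{-x(1+A(\eta_0))}$, then $|u|\le1/L$ on at least half of each rapidity interval $I_{\pm n}$.*

*Proof.* Choose independent uniform rapidities in the intervals

$$
I_{-n},\,I_n,\,I_{-n+1},\,I_{n-1},\,\dots,\,I_1,\,I_0,\,I_0,\,I_0 .
$$

Link consecutive points, and close the last three into a triangle. Every linked pair lies in $\mathcal R$, with $\eta,\eta'\ge\eta_0$ and $\eta+\eta'\le\theta+3/L$. By convexity, $\epsilon+\epsilon'\le x(1+A(\eta_0))+O(1)$.

On the triangle, $2u_1=(u_1+u_2)-(u_2+u_3)+(u_3+u_1)$. Working back along the path, $\min(1,|u|)$ at any point is at most the sum of $\min(1,|u+u'|)$ over the $O(L)$ links. Since $d\epsilon\ge d\eta/L$, the Cauchy–Schwarz inequality bounds its mean by

$$
O(L^3)\,\bigl[e^{x(1+A(\eta_0))}P\bigr]^{1/2}=O(L^{-3/2}).
$$

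Markov's inequality gives the claim. ∎

**Lemma 2.** *Assume (E2), and let $1\le x\le L$. Let $U$ be a set of momenta of length at least $1/(2L)$, on which $q\ge1/L$ and $\epsilon\le\epsilon_U=O(L)$. If $|\psi|\le e^{L^2}$, and $\bar\psi$ is the uniform average of $\psi$ over $U$, then*

$$
\int(\psi-\bar\psi)^2d\mu\ \lesssim\ \frac{e^{\epsilon_U-x}}{G}\iint dq\,dq'\,J\,(\psi-\psi')^2+e^{-L^3/2}.\tag{4.3}
$$

*Proof.* The range $q>L^3$ gives the last term. Divide the momentum axis into unit cells. Condition (E2) connects any two cells whose labels differ by 2 or 3.

Join a given $q\le L^3$ to a uniform point of $U$ by $O(L^3)$ such steps. Take the intermediate points uniform in cells with label at least 2, and at most five cells above the higher endpoint. By Cauchy–Schwarz, $(\psi(q)-\bar\psi)^2$ is at most $O(L^3)$ times the mean sum of the squared increments.

On the first step, $J\gtrsim Gq^2e^{-\epsilon}$. On all other steps, $J\gtrsim Ge^{-\max(\epsilon,\epsilon_U)}\ge Ge^{x-\epsilon_U}e^{-\epsilon}$. Integration with $d\mu(q)$ gives Eq. (4.3). ∎

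*Proof of Theorem 1.* We write $A$ and $B$ for their values at $\eta_*$. Note that $A>1$ and $\ln G\ge x_*B$, with equality in the latter for $\kappa\le\kappa_c$. Define

$$
\psi_\pm=\phi^{(1\pm L)/2},\qquad M_\pm=\int\psi_\pm^2\,d\mu,\qquad F=\frac{M_+}{L+1}+\frac{M_-}{L-1}\ \ge\ \frac{2N_{eq}}{L}.
$$

The derivative of the integrand of $F$ with respect to $\phi$ is $2\sinh Lu$, which is odd and increasing in $u$. For this reason both collision terms decrease $F$. Using $\partial_x\epsilon=x/\epsilon$ and symmetrizing Eq. (2.2), we obtain

$$
\frac{dF}{dx}=-D_a-D_e+L\int d\mu\,\frac x\epsilon\Bigl(\frac{\psi_+^2}{L+1}-\frac{\psi_-^2}{L-1}\Bigr)\ \le\ LF-D_a-D_e,\tag{4.4}
$$

where

$$
D_a=\Lambda x^2\iint_{\mathcal R}d\epsilon\,d\epsilon'\,e^{-\epsilon-\epsilon'}(e^{u+u'}-1)(\sinh Lu+\sinh Lu')\ \ge\ \Lambda P,
$$

$$
D_e=\iint dq\,dq'\,J\,(\phi-\phi')(\sinh Lu-\sinh Lu')\ \ge\ \frac1{2L}\sum_\pm\iint dq\,dq'\,J\,(\psi_\pm-\psi_\pm')^2 .
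$$

The first bound uses $|\sinh Lu+\sinh Lu'|\ge L|u+u'|$. The second is the Stroock–Varopoulos inequality, which follows from Cauchy–Schwarz applied to $\int_{\phi'}^\phi t^{(\pm L-1)/2}dt$.

Equation (4.4) holds with any exponent greater than 1 in place of $L$. Sending that exponent to infinity gives

$$
|u|\le x-x_{\rm ini}.\tag{4.5}
$$

Hence Lemma 2 applies to $\psi_\pm$.

**Step 1: equilibrium before $x_*$.** Let $x_a=x_*-a\ln L$, with $a$ a large constant. We show that $F\le N_{eq}$ for $x\le x_a$. This holds initially. Suppose that $F=N_{eq}$ at some $x\le x_a$, and consider Lemma 1 with $\eta_0=\eta_*$.

If its hypothesis fails, then $D_a\gtrsim\Lambda e^{-x(1+A)}\gtrsim L^{aA}N_{eq}$.

If it holds, there is a set $U$ with $\epsilon_U=x(1+B)+O(1)$ on which $\psi_\pm\le2$. Since $M_++M_-\ge(L-1)N_{eq}$,

$$
\sum_\pm\int(\psi_\pm-\bar\psi_\pm)^2d\mu\ \ge\ \tfrac12(M_++M_-)-8N_{eq}\ \ge\ N_{eq}.
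$$

Lemma 2 then gives $D_e\gtrsim Ge^{-xB}N_{eq}\ge L^{aB}N_{eq}$.

The hidden powers do not depend on $a$. For large $a$, both cases give $dF/dx<-N_{eq}\le dN_{eq}/dx$. Thus $F$ cannot cross $N_{eq}$.

**Step 2: the upper bound.** By Eq. (4.4), the quantity

$$
\rho(x)=\bigl[(L+1)e^{-Lx}F\bigr]^{1/(L+1)}
$$

never increases. It satisfies $\rho(x)\ge e^{-x}$ and $\rho(x_a)\le2e^{-x_a}$. With $r=1+1/L$, Hölder's inequality gives, for any $g\ge0$,

$$
\int g\phi\,d\mu\le\rho\,\Bigl(e^x\int g^r\,d\mu\Bigr)^{1/r}.\tag{4.6}
$$

Taking $g=1$ at $x=L$ gives $N\lesssim e^{-x_*}$. Afterwards, $dN/dx\le\Lambda x^2e^{-2x}$ adds only $O(L^2e^{-L})$. Since $x_*<L$, we obtain $N_\infty\lesssim e^{-x_*}$.

**Step 3: slow particles are present just after $x_*$.** Let $x_b=x_*+a'\ln L$ and $d=x_b-x_a$, with another large constant $a'$. We consider $x\in[x_b,x_b+3d]$.

If $D_e>2LF$, then $dF/dx\le-LF$. Otherwise, Lemma 2 with $U=[1,2]$ gives

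$$
\sum_\pm\int(\psi_\pm-\bar\psi_\pm)^2d\mu\lesssim F/G .\tag{4.7}
$$

Since $G$ exceeds every power of $L$, we may then replace $\psi_\pm$ by constants in $M_\pm$ and in the integral in Eq. (4.4), with errors $o(F)$. The thermal average of $x/\epsilon$ is $K_1/K_2=1-o(1)$. If in addition $M_+\le(L+1)F/5$, then

$$
\frac{dF}{dx}\le LF\Bigl[\frac15-\frac45+o(1)\Bigr]\le-\frac{LF}2 .
$$

The inequality $dF/dx\le-LF/2$ cannot hold on the whole interval. Indeed, $F(x_b)\le e^{Ld}N_{eq}(x_a)$, so it would imply

$$
F(x_b+3d)\le e^{-Ld/2}N_{eq}(x_a)\le e^{(4-L/2)d}N_{eq}(x_b+3d).
$$

This contradicts $F\ge2N_{eq}/L$. There is therefore a time $x_1$ in the interval at which Eq. (4.7) holds and $M_+>(L+1)F/5$.

At this time, $\bar\psi_+^2N_{eq}\ge(L+1)F/6$. By Chebyshev's inequality, $\psi_+\ge\bar\psi_+/2$ on all but a vanishing fraction of $\mu$. There $\phi\ge\rho_1e^{x_1}/2$, where $\rho_1=\rho(x_1)$.

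Let $N_<$ count the particles with $\eta<\eta_*$ if $\kappa<\kappa_c$, and all particles otherwise. This range carries almost all of $\mu$, and $e^{x_1}N_{eq}(x_1)\to\infty$. Hence

$$
N_<(x_1)\ge\rho_1 .
$$

**Step 4: these particles survive.** Redshift and production can only increase $N_<$. We bound the two loss terms.

Every annihilating pair with a member counted in $N_<$ has $\epsilon+\epsilon'\ge x(1+A)$. Apply Hölder's inequality as in Eq. (4.6) to $d\mu\,d\mu'$, with $g=1/(q\epsilon q'\epsilon')$ on this set. Since $q^2/(q\epsilon)^r\le1$, the loss rate is at most

$$
\Lambda x^2\rho_1^2\Bigl[\iint_{\epsilon+\epsilon'\ge x(1+A)}dq\,dq'\,e^{2x-\epsilon-\epsilon'}\Bigr]^{1/r}
\le O(x^4)\,\Lambda\rho_1^2\,e^{-x(A-1)/r}.
$$

For $\kappa<\kappa_c$, particles also escape by elastic scattering. By Hölder's inequality, the symmetry of $J$, and (E1), this rate is at most

$$
\Bigl[\iint J\phi^{L+1}\Bigr]^{1/(L+1)}\Bigl[\iint_{\eta'\ge\eta_*}J\Bigr]^{1/r}\le O(x^3)\,GL^b\rho_1\,e^{-xB/r}.
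$$

We integrate both rates from $x_1$ to infinity, using $x_1/r=x_1-O(1)$ and $\rho_1\le2e^{-x_a}$. The total losses are $\lesssim\rho_1L^{a-a'(A-1)}$ and $\lesssim\rho_1L^{-a'B}$, respectively. The hidden powers do not depend on $a'$. For large $a'$, each loss is below $\rho_1/4$, and

$$
N_\infty\ge\rho_1/2\ge e^{-x_1}/2\gtrsim e^{-x_*}.\qquad∎
$$

The proof also shows that the DM temperature does not detect the effect. At $x_1$, Eq. (4.7) implies that $\phi$ is constant up to a relative root-mean-square error $\lesssim G^{-1/2}$. Thus $T_\chi=T$ to that accuracy. Step 2, restarted at $x_1$, gives $\rho_1\gtrsim N_\infty\gtrsim e^{-x_*}$, so we can enlarge $a'$ until $N(x_1)\ge2N_{eq}(x_1)$.

For $\kappa<\kappa_c$, a Maxwellian with this density and temperature would lose particles at the exponentially large rate $e^{x_*[A(\eta_*)-A(\theta/2)]}$, up to powers of $L$. The true abundance has already frozen, because the few particles that could annihilate have been removed.

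### 4.2 Without elastic scattering

As $\kappa\to0$, the exponent in Eq. (4.1) tends to $1/C$. For $J=0$ we can also calculate a prefactor. Equation (2.2) becomes

$$
\partial_x\phi=\nu\,(1-\phi\langle\phi'\rangle)+\frac x\epsilon\phi,\qquad
\nu=\frac{2\Lambda x^2}{\epsilon q}e^{-C\epsilon}\sinh Sq,\tag{4.8}
$$

where $\langle\phi'\rangle$ is the average over the interval (2.1) with weight $e^{-\epsilon'}d\epsilon'$. Let $x_0$ be the large root of $2\Lambda Sx_0e^{-Cx_0}=C$.

**Theorem 2.** *Let $J=0$ and $x_{\rm ini}=\alpha x_0$, where $\max(0,2-\cosh2\theta)<\alpha<1$. As $\Lambda\to\infty$, the final distribution satisfies*

$$
e^{x_0}f_\infty(q)\ \to\ \Gamma\Bigl(1+\frac1C\Bigr)\Bigl(\frac{Sq}{\sinh Sq}\Bigr)^{1/C}\tag{4.9}
$$

*in $L^1(q^2dq)$ on every bounded range of $q$. Moreover,*

$$
(1-o(1))\,\frac{\Gamma(1+1/C)}{S^3}\int_0^\infty dt\,t^2\Bigl(\frac t{\sinh t}\Bigr)^{1/C}\ \le\ e^{x_0}N_\infty\ \le\ O(x_0).\tag{4.10}
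$$

For $m<59$ GeV, every $0<\alpha<1$ is allowed. The spectrum (4.9) falls exponentially in the momentum, unlike a Maxwellian.

*Proof.* Set $x_1=x_0+\frac12\ln x_0$ and $Q=a\ln x_0$, with $a$ large. Call a mode slow if $q\le Q$. We work on the maximal initial part of $[x_{\rm ini},x_1]$ on which all slow modes satisfy $\phi\le x_0^{0.55}$.

**Step 1: the bulk stays in equilibrium.** Let $\Psi=\phi\ln\phi-\phi+1$ and $F_0=\int\Psi\,d\mu$. We will use Young's inequality, $\lambda\phi\le\Psi+e^\lambda$. As in Eq. (4.4),

$$
\frac{dF_0}{dx}\le N-D_0,\qquad
D_0=\frac{\Lambda x^2}2\iint_{\mathcal R}d\epsilon\,d\epsilon'\,e^{-\epsilon-\epsilon'}(e^{u+u'}-1)(u+u')\ge\Lambda P .
$$

We claim that $F_0\le x_0^{0.6}e^{-x}$. Suppose that equality is reached, and put $\eta_0=Q/(2x)$. Three sets contribute only $o(F_0)$:

* the slow modes, by the assumed bound on $\phi$;
* the modes with $|u|\le2/L$, for which $\Psi=O(L^{-2})$;
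* the modes with $\eta>2\theta-2\eta_0$, by Eq. (4.5) and the condition on $\alpha$.

All remaining modes can annihilate with the whole interval $I_n$ of Lemma 1. For $|u|>2/L$ and $|u'|\le1/L$, the product $(e^{u+u'}-1)(u+u')$ is at least a constant times $\Psi(e^u)$. Whether or not the hypothesis of Lemma 1 holds, we therefore find

$$
D_0\gtrsim\Lambda e^{-x(1+A(\eta_0))}\gtrsim x_0^{aS/2}e^{-x}.
$$

Young's inequality gives $N\lesssim e^{-x}$. For large $a$ we obtain $dF_0/dx<-F_0$, which proves the claim.

**Step 2: the fast partners stay in equilibrium.** For $|\eta-\theta|\le2Q/x$, the weight in $\langle\phi'\rangle$ is at most $(1+o(1))e^{x-\epsilon'}q'dq'/x$. Slow modes contribute $O(Q^2x_0^{-0.45})$ to $\langle|\phi'-1|\rangle$. The others contribute $O(x_0^{-0.2})$, by Step 1 and $|\phi-1|\le\delta+3\Psi/\delta$ with $\delta=x_0^{-0.2}$.

In this band, $\nu\gtrsim\Lambda e^{-x}$ is exponentially large. Modes enter it only by redshift and need a time of order $Q$ to reach its inner half. Equations (4.5) and (4.8) thus give $\phi=1+o(1)$ for $|\eta-\theta|\le Q/x$.

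**Step 3: the slow modes.** All their partners lie in this inner band. With $\sigma=\sinh(Sq)/(Sq)\ge1$, they obey

$$
\partial_xf=\nu\,[e^{-\epsilon}-(1+o(1))f],\qquad \nu=(1+o(1))\,C\sigma\,\frac{x}{x_0}e^{-C(x-x_0)},\qquad\epsilon=x+o(1).
$$

We have $\phi\le2$ as long as $\nu\ge4$, which holds until $x_0-O(1)$. Afterwards $f=O(e^{-x_0})$. Hence $\phi=O(x_0^{1/2})$, and our working interval extends to $x_1$.

For fixed $q$, integration with the variable $\tau=\sigma e^{-C(x-x_0)}$ gives

$$
e^{x_0}f(x_1,q)\to\int_0^\infty d\tau\,e^{-\tau}(\tau/\sigma)^{1/C},
$$

which is the right side of Eq. (4.9).

**Step 4: later times.** Fix $Q_0$. Every creation or annihilation of a particle with $q\le Q_0$ creates or consumes a partner with $\eta'\ge\theta-\operatorname{arsinh}(Q_0/x)$. Redshift brings no particles into this set.

At $x_1$ the set contains $O(x_0^{-0.9})e^{-x_0}$ particles, by Young's inequality with $\lambda=(C-1)x_0/2$. Later production adds at most

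$$
\int_{x_1}^\infty dx\,\Lambda x^2e^{-(1+C)x+SQ_0}=O\bigl(x_0^{(1-C)/2}\bigr)e^{-x_0}.
$$

Both amounts are $o(e^{-x_0})$. This proves Eq. (4.9), and $Q_0\to\infty$ gives the lower bound in Eq. (4.10).

For the upper bound, take $\lambda=1+\ln[N_{eq}(x_1)/N_{eq}(x)]$. Then $N\le Z\equiv[F_0+eN_{eq}(x_1)]/\lambda$. Since $dF_0/dx\le N$ and $d\lambda/dx=1-O(1/x)$, we have $d\ln Z/dx\le O(1/(x\lambda))$. The integral of this bound tends to zero, and $Z(x_1)=O(x_0e^{-x_0})$. ∎

### 4.3 The couplings and the Higgs invisible decay

We fix the ratio $c_s/c_p$ and denote the overall coupling by $c$. The measured abundance fixes $x_*=x_f\equiv m/T_f$ up to logarithms. Let $c_{\rm std}$ be the coupling required in the standard calculation, and define

$$
z=\frac{m_h-2m}{T_f},\qquad \ell=\ln G\big|_{c=c_{\rm std}} .
$$

Both $\Lambda$ and $G$ are proportional to $c^2$. For $\kappa<\kappa_c$, Theorem 1 gives, up to $O(\ln x_f)$,

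$$
\ln\frac{c^2}{c_{\rm std}^2}=x_f\,[A(\eta_*)-A(\theta/2)]=x_fB(\eta_*)-\ell .
$$

The second equality determines $\cosh(\theta-\eta_*)$. Using $A(\eta)+1=2\cosh(\theta/2)\cosh(\theta/2-\eta)$, we obtain

$$
\boxed{\ \ln\frac{\Gamma_{\rm inv}}{\Gamma_{\rm inv}^{\rm std}}=\ln\frac{c^2}{c_{\rm std}^2}=\frac{m_h}{T_f}\Bigl[\cosh\Bigl(\zeta-\frac\theta2\Bigr)-1\Bigr]+O(\ln x_f),\qquad \cosh\zeta=\frac{m_h-m-\ell T_f}{m}\ }\tag{4.11}
$$

for $-zm_h/(2m)<\ell<z/2$. For $\ell\ge z/2$ the leading term vanishes. At the other end it tends to $zm_h/(2m)$, the value given by Theorem 2. Close to threshold, $\theta\ll1$, the leading term reduces to

$$
\ln\frac{c^2}{c_{\rm std}^2}\simeq\Bigl(\sqrt{2(z-\ell)}-\sqrt z\Bigr)^2 .\tag{4.12}
$$

All inputs of these formulas come from the standard calculation and from Eq. (3.3).

As an illustration only, we drop the $O(\ln x_f)$ term and take $m=58$ GeV. The usual freeze-out estimate gives $T_f\simeq2.5$ GeV, $z\simeq3.6$, and $\Gamma_{\rm inv}^{\rm std}\simeq0.02$ MeV.

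**Maximal CP violation.** If the $\tau$ lepton is the heaviest scattering partner, Eq. (3.4) gives $\ell\simeq-3.3$, and Eq. (4.12) gives $c/c_{\rm std}\sim5$. This is the order of the enhancements found without heavy quarks in Refs. [5, 9]. Including the $b$ and $c$ quarks with running masses, $\sum_fN_c^fm_f^2\simeq34$ GeV$^2$, gives $\ell\simeq-0.9$ and $c/c_{\rm std}\sim2$.

**CP-conserving coupling.** At equal coupling, Eq. (3.3) gives a rate about 22 times larger. Equation (3.1) supplies another factor $1/\beta^2$ at equal $\Gamma_{\rm inv}$. This raises $\ell$ by about 5, to near or above the threshold $z/2$. The result is consistent with the negligible effect reported for this case in Refs. [5, 9].

### 4.4 Comment on the approximations

The theorems concern Eq. (2.2), with $\Lambda$ and $G$ treated as independent large parameters. Their ratio is set by the SM Yukawa couplings.

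We have not determined the powers of $\ln\Lambda$ in Eq. (4.1). For masses above 55 GeV, $z$ is at most about 6, and these powers can compete with the exponential. For this reason we do not quote a new lower bound on $m$.

Equation (2.2) omits resonant self-scattering, whose rate relative to annihilation is of order the invisible branching ratio. It also omits off-shell annihilation, since the width is sent to zero first.

For $c_s=0$ and large $z$, the thermal average of the Breit–Wigner tail relative to the pole is approximately $\Gamma_he^z/(4\sqrt\pi\,Tz^{5/2})$. This is of order $10^{-3}$ at $z=6$. For larger $z$, the tail should cut off the growth in Eq. (4.11). QCD corrections to Eq. (3.3) are not included.

## 5 Conclusion

We derived the asymptotic relic abundance of DM annihilating through a narrow Higgs resonance from the full phase-space equation. Up to logarithms, it scales as $\Gamma_{\rm inv}^{-1/A}$. The exponent decreases continuously from the standard value $m/(m_h-m)$ to $2m^2/(m_h^2-2m^2)$ as elastic scattering is reduced.

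The standard exponent requires the condition (4.2), which is exponentially stronger than $\gamma>H$. When it fails, the couplings and the Higgs invisible width are enhanced according to Eq. (4.11). This happens even when the DM temperature equals the bath temperature.

The proofs use only the resonance kinematics, detailed balance, and conditions (E1) and (E2). They therefore apply to other self-conjugate DM candidates with a narrow scalar mediator in equilibrium. For precise predictions in the CP-violating model, numerical calculations should use the kernel (3.2), because the Fokker–Planck rate is too small by about 40%.
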